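\documentclass[12pt,english]{amsart}
\usepackage[english]{babel}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1.1in]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\D}{\mathbb{D}}

\begin{document}

\title[Optimal regularity of distributions of polynomials]
{Optimal regularity of distributions of Gaussian polynomials
of bounded individual degree}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider polynomials of degree $d$ in independent Gaussian random variables
that have degree at most $m$ in each variable. Up to a factor depending only
on $d$, we find the largest possible $L^1$ modulus of continuity of the
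distribution density, at every scale, in terms of the variance and the largest
leading coefficient. In particular, the optimal order at small scales is
$\varepsilon^{1/m}|\ln\varepsilon|^{\lfloor d/m\rfloor-1}$.
The previously known power of the logarithm was $d-m$.
\end{abstract}

\maketitle

\section{Introduction}

This note is concerned with the density $\varrho_f$ of the random variable $f(X)$,
where $X=(X_1,\ldots,X_n)$ is a standard Gaussian vector and
\begin{equation}\label{rv}
f(x)=\sum_{\alpha\in\{0,\ldots,m\}^n}a_\alpha x^\alpha,
\qquad x^\alpha:=x_1^{\alpha_1}\cdots x_n^{\alpha_n},
\end{equation}
is a non-constant polynomial. We measure the regularity of this density by
$$
\omega(\varrho_f,\varepsilon):=\sup_{|h|\le\varepsilon}
\int_\R|\varrho_f(s+h)-\varrho_f(s)|\,ds .
$$
Bounds for $\omega$ that do not involve $n$ allow one to pass from convergence
in distribution to convergence in total variation
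(see \cite{NP}, \cite{BKZ}, and \cite{Kos-FCAA}).
With $|\alpha|:=\alpha_1+\ldots+\alpha_n$ and $\D$ denoting the variance, put
$$
d[f]:=\max\{|\alpha|\colon a_\alpha\ne0\},\qquad
a[f]:=\max_{|\alpha|=d[f]}|a_\alpha|,\qquad
b[f]:=[\D f(X)]^{1/2}.
$$
The Hermite expansion shows that $a[f]\le b[f]$.
Kosov obtained the following two estimates in \cite{Kos} and \cite{Kos-FA}, respectively.
\vskip .1in

{\it If $m\le d$ and $d[f]\le d$, then, for all $\varepsilon>0$,
\begin{align}
\omega(\varrho_f,\varepsilon)&\le C(d)\,(\varepsilon/b[f])^{1/d},\label{old1}\\
\omega(\varrho_f,\varepsilon)&\le C(m,d)\,(\varepsilon/a[f])^{1/m}
\bigl[|\ln(\varepsilon/a[f])|^{d-m}+1\bigr].\label{old2}
\end{align}}

\vskip .05in
In \cite[Theorem 1.7]{Kos-osc}, the bound \eqref{old2} was extended, with the same
exponent $d-m$, to independent variables with densities of bounded variation.
For $m=1$ and the uniform distribution on the cube, Abakumov, Friedland, and
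Yomdin \cite{AFY} proved small ball estimates of the sharp order
$\varepsilon|\ln\varepsilon|^{d-1}$ under a different, dimension-dependent, normalization.

We show that the correct power of the logarithm in \eqref{old2} is
$\lfloor d/m\rfloor-1$. We also determine how the variance enters the bound.
For $m\le d$ and $a,b>0$, let
$$
\Psi_{a,b}(\varepsilon):=
\begin{cases}
\Bigl(\dfrac ab\Bigr)^{1/d}\Bigl(\dfrac\varepsilon a\Bigr)^{1/m}
\Bigl(1+\ln\dfrac a\varepsilon\Bigr)^{\lfloor d/m\rfloor-1}, & 0<\varepsilon\le a,\\[3mm]
\min\bigl\{1,(\varepsilon/b)^{1/d}\bigr\}, & \varepsilon>a.
\end{cases}
$$
The next two theorems are the main results of the paper.

\begin{theorem}\label{T-main}
Let $m,d\in\mathbb{N}$, $m\le d$, and let $X$ be a standard Gaussian vector in $\R^n$.
Every non-constant polynomial \eqref{rv} with $d[f]\le d$ satisfies
\begin{equation}\label{main}
\omega(\varrho_f,\varepsilon)\le C(d)\,\Psi_{a[f],\,b[f]}(\varepsilon)
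\quad\forall\varepsilon>0.
\end{equation}
In particular,
\begin{equation}\label{main2}
\omega(\varrho_f,\varepsilon)\le C(d)\,(\varepsilon/a[f])^{1/m}
\bigl(1+|\ln(\varepsilon/a[f])|\bigr)^{\lfloor d/m\rfloor-1}.
\end{equation}
The bound \eqref{main} remains valid if $X_1,\ldots,X_n$ are arbitrary independent
log-concave random variables with mean zero and variance one.
\end{theorem}

\begin{theorem}\label{T-sharp}
Let $m\le d$, $0<a\le b$, and $\varepsilon>0$. There are $n\in\mathbb{N}$ and a polynomial
\eqref{rv} such that, for a standard Gaussian vector $X$,
$$
d[f]=d,\qquad a[f]=a,\qquad b\le b[f]\le C(d)\,b,\qquad
\omega(\varrho_f,\varepsilon)\ge c(d)\,\Psi_{a,b}(\varepsilon),
$$
where $c(d)>0$. Moreover, there is a monomial of the form \eqref{rv}, of degree $d$ and with
coefficient~$1$, for which \eqref{main2} can be reversed, up to a constant,
for all $\varepsilon\in(0,1]$.
\end{theorem}

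Since $\lfloor d/m\rfloor-1\le(d-m)/m$, the exponent in \eqref{main2} is smaller than
the one in \eqref{old2} whenever $1<m<d$. For $d<2m$ the logarithm disappears, so that
$\varrho_f$ lies in the endpoint Nikolskii--Besov space $B^{1/m}_{1,\infty}$;
for $d\ge2m$ the bound $\omega(\varrho_f,\varepsilon)=O(\varepsilon^{1/m})$ fails in general.
The factor $(a[f]/b[f])^{1/d}$ in \eqref{main} is an additional gain for all $m<d$,
including $m=1$, and it can be arbitrarily small.
In the range $\varepsilon\ge a[f]$ we recover \eqref{old1}, and Theorem~\ref{T-sharp}
says that the constraint on the powers gives nothing more there.

The method also applies without log-concavity, provided that the variance is replaced by
the leading coefficients. Let $a_2[f]:=\bigl(\sum_{|\alpha|=d[f]}a_\alpha^2\bigr)^{1/2}$.
The following statement sharpens \cite[Theorem 1.7]{Kos-osc} in the same two ways.

\begin{theorem}\label{T-BV}
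Let $m\le d$ and let $X_1,\ldots,X_n$ be independent random variables whose densities have
total variation at most $K$. Every non-constant polynomial \eqref{rv} with $d[f]\le d$ satisfies
$$
\omega(\varrho_f,\varepsilon)\le C(d)\,(1+K)^{d/m}\,\Psi_{a[f],\,a_2[f]}(\varepsilon)
\quad\forall\varepsilon>0 .
$$
\end{theorem}

We do not determine how the constants depend on $d$.

The proof of \eqref{old2} removes the variables one at a time and loses a logarithm at each step.
Our main new ingredient is a uniform sublevel set estimate on the cube
(Proposition~\ref{P-sub}) in which only variables raised to the full power $m$ in the same
monomial contribute logarithms. We remove a variable only when the coefficient of its $m$-th power
is comparable to the whole polynomial, and otherwise we use induction on scales.
The passage from sublevel sets to the modulus of continuity rests on the monotonicity argument
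of Basu, Guo, Zhang, and Zorin-Kranich \cite{BGZZ}. Localization and mixtures of uniform
distributions are used to eliminate the dimension and to change the measure;
both devices were applied to this problem in \cite{Kos} and \cite{Kos-osc}.

Polynomials of the form \eqref{rv} were studied earlier through their characteristic functions.
Bounds of order $|t|^{-1/m}$, times a power of $\ln|t|$ that grows with $n$, are due to
Chubarikov \cite{Chu} for the cube and to G\"otze, Prokhorov, and Ulyanov \cite{GPU} for the
Gaussian measure. The power $d-m$ was obtained in \cite{Kos-FA} and \cite{Kos-osc}.
In Section~\ref{S-app} we reduce it to $\lfloor d/m\rfloor-1$, which is optimal for $m\ge2$.

\section{Notation and known results}

Lebesgue measure in any dimension is denoted by $\lambda$. The letter $U$ stands for a random
vector distributed uniformly on a unit cube $[0,1]^k$, and $U_I$ is distributed uniformly
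on a segment $I$ of length $|I|$. Positive constants $C,c$ may change from line to line;
unless stated otherwise, they depend only on $d$.

For $m,q\in\mathbb{N}$ and $t>0$, let
$$
\Phi_{m,q}(t):=t^{1/m}\bigl(1+\ln_+(1/t)\bigr)^{q-1},\qquad \ln_+:=\max\{\ln,0\}.
$$
For $r\ge1$, the function $\Phi=\Phi_{m,q}$ satisfies
\begin{equation}\label{Phi}
\Phi(rt)\le r^{1/m}\Phi(t),\qquad
\Phi(t/r)\le r^{-1/m}(1+\ln r)^{q-1}\Phi(t)\le C(m,q)\Phi(t).
\end{equation}

\begin{definition}
For a random variable $W$ and $\varepsilon>0$, let
\begin{align*}
Q(W,\varepsilon)&:=\sup_{t\in\R}P(|W-t|\le\varepsilon),\\
\sigma(W,\varepsilon)&:=\sup\bigl\{\E\varphi'(W)\colon \varphi\in C_0^\infty(\R),\
\|\varphi\|_\infty\le\varepsilon,\ \|\varphi'\|_\infty\le1\bigr\}.
\end{align*}
\end{definition}

Clearly, $\sigma\le1$. If the law of $W$ is the mixture of the laws of random variables $W_I$
with respect to a probability measure $\pi$, then
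\begin{equation}\label{mix}
\sigma(W,\varepsilon)\le\int\sigma(W_I,\varepsilon)\,\pi(dI).
\end{equation}

\begin{proposition}[{\cite[Theorem 2.1 and Corollary 2.2]{Kos-Sb}}]\label{P-equiv}
If $W$ has a density $\varrho$, then
$$
2^{-1}\omega(\varrho,2\varepsilon)\le\sigma(W,\varepsilon)\le6\,\omega(\varrho,\varepsilon)
\quad\hbox{and}\quad P(W\in A)\le\sigma(W,\lambda(A))
$$
for all $\varepsilon>0$ and all Borel sets $A\subset\R$ of finite positive measure.
\end{proposition}

A random vector is called log-concave if its law has a log-concave density on the affine hull
of its support; Dirac measures are included. We take such densities upper semicontinuous.
A vector is isotropic if it has mean zero and identity covariance.
The three parts of the next statement can be found in \cite{CW}, \cite{Bob}, and
\cite[Chapter 2]{BGVV}, respectively.

\begin{proposition}\label{P-lc}
Let $Y$ be a log-concave vector in $\R^l$ and let $g$ be a polynomial of degree at most $r$,
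where $r\ge1$.

{\rm(i)} $[\E g(Y)^2]^{1/2r}\,P(|g(Y)|\le s)\le C(r)s^{1/r}$ for all $s>0$.

{\rm(ii)} $\D g(Y)\le C\,\E|Y-\E Y|^2\cdot\E|\nabla g(Y)|^2$ with an absolute constant $C$.

{\rm(iii)} If $Y$ is isotropic, then its density is at most $C(l)e^{-c(l)|y|}$.
\end{proposition}

We use the localization theorem of Fradelizi and Gu\'edon in the case of three constraints.

\begin{theorem}[\cite{FG}]\label{T-loc}
Let $S\subset\R^l$ be compact and convex, and let $u_1,u_2,u_3,v$ be continuous functions on $S$.
Consider all log-concave probability measures $\mu$ on $S$ with $\int u_j\,d\mu\ge0$, $j=1,2,3$.
If there are such measures, then the supremum of $\int v\,d\mu$ over them is attained at a
measure whose support has affine hull of dimension at most $3$.
\end{theorem}

The last tool is a version of the stationary set estimate \cite[Theorem 1.1]{BGZZ},
with the modulus of continuity in place of an oscillatory integral.
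The argument is that of \cite{BGZZ}.

\begin{proposition}\label{P-st}
If $p$ is a non-constant polynomial on $\R^k$ of degree at most $d$, then
$$
\sigma(p(U),\varepsilon)\le C(k,d)\,Q(p(U),\varepsilon)\quad\forall\varepsilon>0.
$$
\end{proposition}

\begin{proof}
Let $G(s):=\lambda\{x\in[0,1]^k\colon s\le p(x)\le s+h\}$. This is the volume of a fibre of a
semialgebraic set. Hence, as a function of $s$, $h$, and the coefficients of $p$, it is definable
in the structure $\R_{\rm an,exp}$ (see \cite[Theorem 1.3]{CM}), which is o-minimal \cite{DMM}.
By the monotonicity theorem and uniform finiteness \cite[Chapter 3]{vdD}, the line splits into
at most $N=N(k,d)$ intervals on each of which $G$ is monotone.

Let $\varrho$ be the density of $p(U)$ and $0<h\le\varepsilon$. The function $G$ is absolutely
continuous, $G'(s)=\varrho(s+h)-\varrho(s)$ a.e., and $0\le G\le Q(p(U),\varepsilon)$.
Therefore $\int|G'|\,ds\le NQ(p(U),\varepsilon)$. This bounds $\omega(\varrho,\varepsilon)$,
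and it remains to apply Proposition~\ref{P-equiv}.
\end{proof}

\section{Proof of Theorem \ref{T-main}}

We begin with sublevel sets in a fixed dimension $k$.
For $m\ge1$ and $q\ge0$, let $\mathcal{P}_{m,q}$ be the linear span of the monomials
$x^\alpha$, $\alpha\in\{0,\ldots,m\}^k$, in which at most $q$ exponents are equal to $m$.
This space contains all divisors of its monomials, so it is invariant under the substitutions
$x_i\mapsto c_i+r_ix_i$. We write
$$
\|p\|_B:=\max_B|p|,\qquad \|p\|:=\|p\|_{[0,1]^k},\qquad
V(p,\varepsilon):=\lambda\{x\in[0,1]^k\colon|p(x)|\le\varepsilon\}.
$$

\begin{proposition}\label{P-sub}
Let $k,m,q\in\mathbb{N}$. For every nonzero $p\in\mathcal{P}_{m,q}$ and every $\varepsilon>0$,
$$
V(p,\varepsilon)\le C(k,m,q)\,\Phi_{m,q}(\varepsilon/\|p\|).
$$
\end{proposition}

\begin{proof}
We fix $k$ and use induction on $m$ and, for a fixed $m$, on $q$. Thus we assume the claim for
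the pair $(m-1,k)$ if $m\ge2$, and for the pair $(m,q-1)$ if $q\ge2$.
Nothing is assumed when $m=q=1$. In this proof constants depend on $k,m,q$, integrals are
taken over subsets of $[0,1]^k$, and $\Phi:=\Phi_{m,q}$.

{\it Step 1: polynomials without $m$-th powers.}
Let $g\in\mathcal{P}_{m,0}$ be nonzero and let $\kappa:=m^{-2}$. Then
$$
V(g,s)\le C(s/\|g\|)^{1/m+\kappa}\quad\forall s>0 .
$$
Indeed, this is trivial for $s\ge\|g\|$, and also for $m=1$, when $g$ is constant.
In the remaining case it follows from the inductive hypothesis, because
$\mathcal{P}_{m,0}=\mathcal{P}_{m-1,k}$ and $1/m+\kappa<1/(m-1)$.
Summation over the sets $\{2^{-j-1}s<|g|\le2^{-j}s\}$, $j\ge0$, gives
\begin{equation}\label{neg}
\int_{\{|g|\le s\}}|g|^{-1/m}\,dx\le C\|g\|^{-1/m}(s/\|g\|)^{\kappa}\quad\forall s>0 .
\end{equation}

{\it Step 2: removing one variable.}
For $p\in\mathcal{P}_{m,q}$, let $p_i$ be the coefficient of $x_i^m$ when $p$ is viewed as a
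polynomial in $x_i$. Then $p_i\in\mathcal{P}_{m,q-1}$. We claim that, if $p_i\ne0$, then
\begin{equation}\label{one}
V(p,\varepsilon)\le C\,\Phi(t),\qquad t:=\varepsilon/\|p_i\| .
\end{equation}
We may assume that $t\le1$. If a polynomial in one variable, of degree $m$ and with leading
coefficient $A$, is at most $\varepsilon$ in absolute value at some point, then this point lies within
$(\varepsilon/|A|)^{1/m}$ of one of its $m$ complex roots. By Fubini's theorem,
$$
V(p,\varepsilon)\le2m\int\min\bigl\{1,(\varepsilon/|p_i|)^{1/m}\bigr\}\,dx .
$$
If $q=1$, the integral is at most $Ct^{1/m}$ by \eqref{neg} with $g=p_i$ and $s=\|p_i\|$.
If $q\ge2$, put $J:=\lceil\log_2(1/t)\rceil$. By the inductive hypothesis and \eqref{Phi},
the integral is at most
$$
\sum_{j=0}^J2^{(1-j)/m}V(p_i,2^j\varepsilon)
\le C\sum_{j=0}^J2^{-j/m}\Phi_{m,q-1}(2^jt)
\le C(J+1)\Phi_{m,q-1}(t)\le C\Phi(t).
$$
This proves \eqref{one}.

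{\it Step 3: induction on scales.}
For $\tau\in(0,1)$, set
$$
M_\tau:=\sup\Bigl\{\frac{V(p,\varepsilon)}{\Phi(\varepsilon)}\colon
p\in\mathcal{P}_{m,q},\ \|p\|=1,\ \varepsilon\ge\tau\Bigr\}\le\tau^{-1/m}.
$$
We have to bound $M_\tau$ independently of $\tau$.
Divide $[0,1]^k$ into $N^k$ closed cubes $B$ of side $1/N$, where $N$ will be chosen below.
All norms on $\mathcal{P}_{m,q}$ are equivalent, so there is $\eta=\eta(N)\in(0,1/2]$ such that
$\|p\|_B\ge\eta\|p\|$ for all these cubes and all $p\in\mathcal{P}_{m,q}$.

Let $\|p\|=1$ and $\varepsilon\ge\tau$. Let $g\in\mathcal{P}_{m,0}$ be the sum of those terms
of $p$ in which no exponent equals $m$. There are three cases.

If $\varepsilon>1/N$, then $V(p,\varepsilon)\le1\le N^{1/m}\Phi(\varepsilon)$.

If $\|p-g\|\ge\eta$, then $\|p_i\|\ge c\eta$ for some $i$, since each nonzero coefficient of $p-g$
is a coefficient of one of the $p_i$. By \eqref{one} and \eqref{Phi},
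$V(p,\varepsilon)\le C(N)\Phi(\varepsilon)$.

Finally, suppose that $\varepsilon\le1/N$ and $\|p-g\|<\eta$. Then $\|g\|\ge1/2$.
Let $\mathcal{B}$ be the family of cubes that meet $\{|p|\le\varepsilon\}$.
Since $|\nabla p|\le C$ on $[0,1]^k$, on every $B\in\mathcal{B}$ we have
$$
|g|\le\|p\|_B+\eta\le2\|p\|_B\le C_1/N .
$$
Consequently, by \eqref{neg},
$$
\sum_{B\in\mathcal{B}}\lambda(B)\|p\|_B^{-1/m}
\le2\int_{\{|g|\le C_1/N\}}|g|^{-1/m}\,dx\le C_2N^{-\kappa}.
$$
The constants $C_1$ and $C_2$ depend only on $k,m,q$, and we choose $N$ so that
$C_2N^{-\kappa}\le1/2$. When $B$ is rescaled to the unit cube, $p/\|p\|_B$ becomes an element of
$\mathcal{P}_{m,q}$ of norm one. Also $\|p\|_B\le1$, so $\varepsilon/\|p\|_B\ge\tau$.
The definition of $M_\tau$ and \eqref{Phi} now yield
$$
V(p,\varepsilon)\le M_\tau\sum_{B\in\mathcal{B}}\lambda(B)\,\Phi(\varepsilon/\|p\|_B)
\le M_\tau\Phi(\varepsilon)\sum_{B\in\mathcal{B}}\lambda(B)\|p\|_B^{-1/m}
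\le\tfrac12M_\tau\Phi(\varepsilon).
$$

The three cases give $M_\tau\le\max\{C,M_\tau/2\}$ with $C$ independent of $\tau$.
As $M_\tau$ is finite, $M_\tau\le C$.
\end{proof}

From now on, $m\le d$ are fixed and
$$
q:=\lfloor d/m\rfloor,\qquad \Phi:=\Phi_{m,q}.
$$
We next add an arbitrary number of further variables and bring in the variance.

\begin{proposition}\label{P-core}
Let $1\le k\le d$, let $U$ be uniform on $[0,1]^k$, and let $Y$ be a log-concave vector in $\R^l$,
$l\ge0$, independent of $U$. Let $f(x,y)$ be a polynomial on $\R^k\times\R^l$ of degree at most $d$,
and of degree at most $m$ in each $x_i$. Let $a,b>0$. Assume that $\D f(U,Y)\ge b^2$ and that,
for some $\alpha\ne0$, the coefficient of $x^\alpha$ in $f(\cdot,y)$ is at least $a$ in absolute value
for every $y$. Then
\begin{equation}\label{core}
\sigma(f(U,Y),\varepsilon)\le C(d)\,(a/b)^{1/d}\,\Phi(\varepsilon/a)\quad\forall\varepsilon>0 .
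\end{equation}
\end{proposition}

\begin{proof}
In Steps 1--3 we assume that the support of $Y$ has affine hull of dimension at most~$3$.
Then $Y$ has the law of an affine image of an isotropic log-concave vector of dimension $1$, $2$,
or~$3$ (the affine map may be constant). Affine substitutions in $y$ preserve the hypotheses on $f$.
So we may assume that $Y$ itself is isotropic and $1\le l\le3$. Let $\varrho$ be its density.

{\it Step 1: decomposition into segments.}
Write $y=(y_1,y')$. For $r>0$ consider the segment
$$
I=I(y',r):=\{y_1\colon\varrho(y_1,y')\ge r\}\times\{y'\},
$$
discarding the pairs $(y',r)$ with $|I|=0$. The law of $Y$ is the mixture of the laws of $U_I$
with respect to the probability measure $d\pi:=|I|\,dy'\,dr$. By Proposition~\ref{P-lc}(iii),
\begin{equation}\label{len}
\int|I|^{-1}\,d\pi\le\int\sup_{y_1}\varrho(y_1,y')\,dy'\le C
\end{equation}
(for $l=1$ there is no integration in $y'$).
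Let $W_I:=f(U,U_I)$, with $U$ and $U_I$ independent. This is a non-constant polynomial of
degree at most $d$ in $k+1$ independent variables uniform on $[0,1]$.
By \eqref{mix} and Proposition~\ref{P-st},
\begin{equation}\label{sQ}
\sigma(f(U,Y),\varepsilon)\le C\,\overline{Q}(\varepsilon),\qquad
\overline{Q}(s):=\int Q(W_I,s)\,d\pi .
\end{equation}

{\it Step 2: a bound in terms of the variance.} We show that
\begin{equation}\label{coarse}
\overline{Q}(s)\le C(s/b)^{1/d}\quad\forall s>0 .
\end{equation}
Proposition~\ref{P-lc}(ii), applied to the vector $(U,Y)$ of dimension at most $d+3$, provides
a coordinate $z$ with $[\E|\partial_zf(U,Y)|^2]^{1/2}\ge c_1b$.
We number the coordinates of $y$, before Step~1, so that $z\in\{x_1,\ldots,x_k,y_1\}$.

A non-constant polynomial $g$ on $\R$ of degree at most $d$ takes each value at most $d$ times,
whence $\int_{\{|g-t|\le s\}}|g'|\,dz\le2ds$. Thus the set $\{|g-t|\le s,\ |g'|>\theta\}$ has
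measure at most $2ds/\theta$ for every $\theta>0$; for constant $g$ it is empty.
Applying this on lines in the direction of $z$, we get
$$
Q(W_I,s)\le2d\bigl(1+|I|^{-1}\bigr)\frac s\theta+P\bigl(|\partial_zf(U,U_I)|\le\theta\bigr).
$$
Integration and \eqref{len} give
$\overline{Q}(s)\le Cs/\theta+P(|\partial_zf(U,Y)|\le\theta)$.
If $d=1$, then $\partial_zf$ is constant and we take $\theta=c_1b/2$.
If $d\ge2$, then the last probability is at most $C(\theta/b)^{1/(d-1)}$ by
Proposition~\ref{P-lc}(i), and we take $\theta=s^{1-1/d}b^{1/d}$. This proves \eqref{coarse}.

{\it Step 3: passing to smaller scales.}
For $m=d$, the estimates \eqref{sQ} and \eqref{coarse} already give \eqref{core}. Let $m<d$.
Fix $I$ and $t\in\R$, and put $R(y):=\|f(\cdot,y)-t\|$.
Since $d<(q+1)m$, we have $f(\cdot,y)-t\in\mathcal{P}_{m,q}$.
The assumption on the coefficient of $x^\alpha$ implies that $R(y)\ge c_0a$ for all $y$,
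with some $c_0=c_0(d)\in(0,1/2]$. Hence the events
$$
A_j:=\{2^jc_0a\le R(U_I)<2^{j+1}c_0a\},\quad j\ge0,
$$
partition the probability space. On $A_j$ we have $|W_I-t|\le R(U_I)\le2^ja$, and so
$P(A_j)\le Q(W_I,2^ja)$. Conditioning on $U_I$ and using Proposition~\ref{P-sub} and \eqref{Phi},
we obtain
$$
P(|W_I-t|\le\varepsilon)\le C\,\E\,\Phi\bigl(\varepsilon/R(U_I)\bigr)
\le C\,\Phi(\varepsilon/a)\sum_{j=0}^\infty2^{-j/m}(1+j)^{q-1}Q(W_I,2^ja).
$$
The right-hand side does not depend on $t$. We take the supremum over $t$,
integrate with respect to $\pi$, and apply \eqref{coarse}:
$$
\overline{Q}(\varepsilon)\le C\,(a/b)^{1/d}\,\Phi(\varepsilon/a)
\sum_{j=0}^\infty2^{-j(1/m-1/d)}(1+j)^{q-1}.
$$
The series converges because $m<d$. By \eqref{sQ}, this proves \eqref{core} when the
support of $Y$ has dimension at most $3$.

{\it Step 4: arbitrary dimension.}
Fix $\varphi\in C_0^\infty(\R)$ with $\|\varphi\|_\infty\le\varepsilon$ and $\|\varphi'\|_\infty\le1$.
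Suppose first that $Y$ has compact support $S$. Adding a constant to $f$ changes neither the
hypotheses nor $\sigma$, so we may assume that $\E f(U,Y)=0$. We apply Theorem~\ref{T-loc} with
$$
u_1(y)=-u_2(y)=\E f(U,y),\qquad u_3(y)=\E f(U,y)^2-b^2,\qquad v(y)=\E\varphi'(f(U,y)).
$$
It gives a log-concave vector $\widetilde Y$, independent of $U$ and with support of dimension at
most~$3$, such that $\D f(U,\widetilde Y)\ge b^2$ and
$$
\E\varphi'(f(U,Y))\le\E\varphi'(f(U,\widetilde Y))\le\sigma(f(U,\widetilde Y),\varepsilon).
$$
So \eqref{core} follows from Steps 1--3. A general $Y$ is treated by conditioning on
$\{|Y|\le r\}$, which preserves log-concavity. For large $r$ the hypotheses hold with $b/2$ in
place of $b$, and we let $r\to\infty$ for each fixed $\varphi$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T-main}]
Let the $X_i$ be independent and log-concave, with mean zero, variance one, and densities $\varrho_i$.
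Put $a:=a[f]$, $b:=b[f]$, and choose $\alpha$ with $|\alpha|=d[f]$ and $|a_\alpha|=a$.
We may assume that the variables occurring in $x^\alpha$ are $x_1,\ldots,x_k$, where $1\le k\le d$.
Let $Y:=(X_{k+1},\ldots,X_n)$.

For $i\le k$, the law of $X_i$ is the mixture of the uniform laws on the segments
$I=\{\varrho_i\ge r\}$ with respect to $d\pi_i:=|I|\,dr$. With $\ell(I):=\min\{1,|I|\}$,
Proposition~\ref{P-lc}(iii) gives
\begin{equation}\label{len2}
\int\ell(I)^{-1}\,d\pi_i\le1+\max\varrho_i\le C .
\end{equation}
All these segments contain a maximum point $z_i$ of $\varrho_i$. By Chebyshev's inequality
$\varrho_i(z_i)\ge3/16$, so $|z_i|\le C$, again by Proposition~\ref{P-lc}(iii).
If $g$ is a polynomial on $\R$ of degree at most $m$, then the equivalence of norms on $[0,1]$
and rescaling show that $|g^{(j)}(z_i)|^2\le C|I|^{-2j}\,\E g(U_I)^2$ for $0\le j\le m$.
Since $\E|X_i-z_i|^{2m}\le C$, Taylor's formula yields
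$$
\E g(X_i)^2\le C\,\ell(I)^{-2m}\,\E g(U_I)^2 .
$$

Now fix segments $I_1,\ldots,I_k$, put $L:=\ell(I_1)\cdots\ell(I_k)$, and let
$W:=f(U_{I_1},\ldots,U_{I_k},Y)$, where all arguments are independent.
Applying the last inequality to $f-\E W$ successively in $x_1,\ldots,x_k$, we get
$b^2\le CL^{-2m}\,\D W$. Write $U_{I_i}=c_i+|I_i|U_i$. Since $x^\alpha$ has maximal degree in $f$,
the coefficient of $U^\alpha$ after this substitution does not depend on $Y$, and its
absolute value is $a\prod_i|I_i|^{\alpha_i}\ge aL^m$.
Proposition~\ref{P-core}, with $aL^m$ and $cbL^m$ in place of $a$ and $b$, and \eqref{Phi} give
$$
\sigma(W,\varepsilon)\le C(a/b)^{1/d}\,\Phi\bigl(\varepsilon/(aL^m)\bigr)
\le CL^{-1}(a/b)^{1/d}\,\Phi(\varepsilon/a).
$$
By \eqref{mix} and \eqref{len2},
\begin{equation}\label{final}
\sigma(f(X),\varepsilon)\le C(a/b)^{1/d}\,\Phi(\varepsilon/a)\quad\forall\varepsilon>0 .
\end{equation}
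In view of Proposition~\ref{P-equiv}, this is \eqref{main} for $\varepsilon\le a$.
For $\varepsilon>a$ we use $\sigma\le1$ together with \eqref{final} for $m=d$, which applies to
$f$ as well and has right-hand side $C(\varepsilon/b)^{1/d}$.
Finally, \eqref{main2} follows from \eqref{final}, because $a\le b$ in the Gaussian case.
\end{proof}

\begin{remark}
The proof uses the restriction on the powers only for the variables $x_1,\ldots,x_k$ of the chosen
leading monomial. All other variables may enter $f$ to any power up to~$d$.
\end{remark}

\section{Proofs of Theorems \ref{T-sharp} and \ref{T-BV}}

\begin{proof}[Proof of Theorem \ref{T-sharp}]
Let $k:=q+1$ and $\alpha:=(m,\ldots,m,d-qm)\in\{0,\ldots,m\}^k$, so that $|\alpha|=d$.
For $u\in(0,1)$, the set $\{t\in[0,1]^q\colon t_1\cdots t_q<u\}$ has volume
$u\sum_{j<q}(\ln(1/u))^j/j!$. Therefore, if a random vector $T$ in $\R^k$ has density at least
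$c(d)$ on $[0,1]^k$, then
\begin{equation}\label{mon}
P(|T^\alpha|<s/2)\ge c\,\Phi(s)\quad\forall s\in(0,1].
\end{equation}
By Proposition~\ref{P-equiv}, every random variable $W$ with a density $\varrho$ satisfies
\begin{equation}\label{low}
P(|W|<\varepsilon/2)\le6\,\omega(\varrho,\varepsilon).
\end{equation}
These two inequalities prove the last assertion of the theorem, with the monomial $x^\alpha$.

For the first assertion, put $\delta:=(a/b)^{1/d}\le1$ and
$$
F(x,z):=b\prod_{i=1}^k(z+\delta x_i)^{\alpha_i}.
$$
Let $\xi=(\xi_1,\ldots,\xi_k)$ and $Z$ be independent and standard Gaussian.
Among the terms of degree $d$ in $F$ are $bz^d$ and $ax^\alpha$. Together with $\delta\le1$,
the Hermite expansion gives
\begin{equation}\label{varF}
b^2+a^2\le\D F(\xi,Z)\le Cb^2 .
\end{equation}
We claim that
\begin{equation}\label{lowF}
P(|F(\xi,Z)|<\varepsilon/2)\ge c\,\Psi_{a,b}(\varepsilon).
\end{equation}
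Let $\varepsilon\le a$. We have $F(\xi,Z)=aT^\alpha$, where $T_i:=\xi_i+Z/\delta$.
Given any value of $Z$ with $|Z|\le\delta$, the conditional density of $T$ is at least $c$ on $[0,1]^k$.
Since $P(|Z|\le\delta)\ge c\delta$, the bound \eqref{mon} shows that the probability in \eqref{lowF}
is at least $c\,\delta\,\Phi(\varepsilon/a)=c\,\Psi_{a,b}(\varepsilon)$.
Now let $\varepsilon>a$ and $r:=\Psi_{a,b}(\varepsilon)\in[\delta,1]$.
The event $\{|Z|\le r/5,\ \max_i|\xi_i|\le1/5\}$ has probability at least $cr$, and on this event
$|F(\xi,Z)|\le b(2r/5)^d<\varepsilon/2$. This proves \eqref{lowF}.

The polynomial $F$ has degree $d$ in $z$. To obtain a polynomial of the form \eqref{rv}, we use
the classical approximation of the monic Hermite polynomials $H_j$ by the multilinear polynomials
$$
h_{j,N}(y):=j!\,N^{-j/2}\sum_{1\le i_1<\ldots<i_j\le N}y_{i_1}\cdots y_{i_j},\qquad h_{0,N}:=1 .
$$
Let $Y$ be a standard Gaussian vector in $\R^N$ independent of $\xi$, and let
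$Z_N:=N^{-1/2}\sum_iY_i$. Gaussian integration by parts gives
$\E[Y_{i_1}\cdots Y_{i_j}H_j(Z_N)]=j!N^{-j/2}$ for distinct indices. Hence, as $N\to\infty$,
$$
\E[h_{j,N}(Y)H_j(Z_N)]=\E h_{j,N}(Y)^2=(j!)^2N^{-j}\binom Nj\to j!=\E H_j(Z_N)^2,
$$
and so $h_{j,N}(Y)-H_j(Z_N)\to0$ in $L^2$.

Expand $F(x,z)=\sum_{j=0}^dF_j(x)H_j(z)$. Here $F_j$ has degree at most $d-j$, all its monomials
divide $x^\alpha$, and the part of degree $d$ of $F_0$ is $ax^\alpha$. Thus
$$
f_N(x,y):=\sum_{j=0}^dF_j(x)h_{j,N}(y)
$$
is of the form \eqref{rv} and $d[f_N]=d$. The coefficients of its monomials that involve $y$
tend to zero uniformly, so $a[f_N]=a$ for large $N$. Moreover, $f_N(\xi,Y)-F(\xi,Z_N)\to0$ in $L^2$.
Therefore $f_N(\xi,Y)$ converges to $F(\xi,Z)$ in distribution, and the variances converge too.
By \eqref{varF} and \eqref{lowF}, for large $N$ we have $b\le b[f_N]\le Cb$ and
$P(|f_N(\xi,Y)|<\varepsilon/2)\ge c\,\Psi_{a,b}(\varepsilon)$.
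An application of \eqref{low} finishes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T-BV}]
According to \cite[Section 4]{BCG}, a probability density of bounded variation is a mixture of
uniform densities on segments $I$, with a mixing measure $\pi$ for which $\int2|I|^{-1}d\pi$ equals the
total variation of the density. Let $\pi_i$ be such a measure for $X_i$.

Fix segments $I_1,\ldots,I_n$. Let $\ell_i:=\min\{1,|I_i|\}$, $\ell:=(\ell_1,\ldots,\ell_n)$, and
$W:=f(U_{I_1},\ldots,U_{I_n})$ with independent arguments. Then $W=\widetilde f(U)$, where $U$ is
uniform on $[0,1]^n$ and the coefficients of degree $d[f]$ of $\widetilde f$ are
$a_\beta\prod_i|I_i|^{\beta_i}$. As in \cite{GM}, expand $\widetilde f$ in products of monic orthogonal
polynomials on $[0,1]$. The coefficients of top degree do not change, and each product of
degree at most $d$ has $L^2$ norm at least $c(d)$. Hence
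$$
\D W\ge c\,a_2[f]^2\sum_{|\beta|=d[f]}w_\beta\,\ell^{2\beta},\qquad
w_\beta:=a_\beta^2/a_2[f]^2,\qquad\sum_{|\beta|=d[f]}w_\beta=1 .
$$
Choose $\alpha$ with $|\alpha|=d[f]$ and $|a_\alpha|=a[f]=:a$. We apply Proposition~\ref{P-core} to
$\widetilde f$, with $a\ell^\alpha$ in place of $a$, taking for $Y$ the coordinates of $U$ that do not
occur in $U^\alpha$. By \eqref{Phi} and the convexity of $t\mapsto t^{-1/2d}$,
$$
\sigma(W,\varepsilon)\le C\Bigl(\frac a{a_2[f]}\Bigr)^{1/d}\Phi(\varepsilon/a)
\sum_{|\beta|=d[f]}w_\beta\prod_{i=1}^n\ell_i^{-\gamma_i(\beta)},\qquad
\gamma_i(\beta):=\alpha_i\Bigl(\frac1m-\frac1d\Bigr)+\frac{\beta_i}d .
$$
Since $\alpha_i,\beta_i\le m$, we have $0\le\gamma_i(\beta)\le1$, while $\sum_i\gamma_i(\beta)=d[f]/m\le d/m$.
By H\"older's inequality, $\int\ell_i^{-\gamma}d\pi_i\le(1+K)^{\gamma}$ for $\gamma\in[0,1]$.
Thus \eqref{mix} gives
$$
\sigma(f(X),\varepsilon)\le C(1+K)^{d/m}(a/a_2[f])^{1/d}\,\Phi(\varepsilon/a)\quad\forall\varepsilon>0 .
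$$
By Proposition~\ref{P-equiv}, this is the claim for $\varepsilon\le a$. For $\varepsilon>a$ we again
use the same estimate with $m=d$, and the bound $\sigma\le1$.
\end{proof}

\section{Applications}\label{S-app}

Throughout this section $X$ is a standard Gaussian vector, $m\le d$, and $q=\lfloor d/m\rfloor$.
Theorem~\ref{T-BV} yields analogous upper bounds for densities of bounded variation.

We start with anti-concentration and characteristic functions.

\begin{corollary}
Let $f$ be a non-constant polynomial \eqref{rv} with $d[f]\le d$. For every Borel set
$A\subset\R$ of finite positive measure and every $t\ne0$,
$$
P(f(X)\in A)\le C(d)\,\Psi_{a[f],\,b[f]}(\lambda(A)),\qquad
|\E e^{itf(X)}|\le C(d)\,\Psi_{a[f],\,b[f]}(1/|t|).
$$
In particular,
$$
|\E e^{itf(X)}|\le C(d)\,|a[f]t|^{-1/m}\bigl[\ln(2+|a[f]t|)\bigr]^{\lfloor d/m\rfloor-1},
$$
and for $m\ge2$ the power of the logarithm cannot be decreased.
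\end{corollary}

\begin{proof}
The first bound follows from Theorem~\ref{T-main} and Proposition~\ref{P-equiv}.
A shift of $\varrho_f$ by $\pi/|t|$ changes the sign of its Fourier transform at $t$, so
$$
2|\E e^{itf(X)}|\le\omega(\varrho_f,\pi/|t|)\le4\,\omega(\varrho_f,1/|t|).
$$
This gives the other two bounds. Let $m\ge2$, and suppose that the last bound holds with an exponent
$\gamma$ for the monomial $x^\alpha$ from \eqref{mon}. Esseen's inequality
$Q(W,\varepsilon)\le C\varepsilon\int_{|t|\le1/\varepsilon}|\E e^{itW}|\,dt$ then implies that
$Q(X^\alpha,\varepsilon)=O(\varepsilon^{1/m}|\ln\varepsilon|^\gamma)$ as $\varepsilon\to0$.
By \eqref{mon}, $\gamma\ge q-1$.
\end{proof}

Our second application compares the total variation and Kantorovich--Rubinstein distances
\begin{align*}
d_{\rm TV}(W_1,W_2)&:=\sup\bigl\{\E[\varphi(W_1)-\varphi(W_2)]\colon\|\varphi\|_\infty\le1\bigr\},\\
d_{\rm KR}(W_1,W_2)&:=\sup\bigl\{\E[\varphi(W_1)-\varphi(W_2)]\colon
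\|\varphi\|_\infty\le1,\ \|\varphi'\|_\infty\le1\bigr\},
\end{align*}
where $\varphi\in C_0^\infty(\R)$. The deduction follows \cite{Kos-FA}, where the power of the
logarithm is $(d-m)m/(m+1)$.

\begin{corollary}
Let $f$ and $g$ be non-constant polynomials of the form \eqref{rv} and of degree at most $d$,
with $a[f],a[g]\ge a>0$. If $\Delta:=d_{\rm KR}(f(X),g(X))>0$, then
$$
d_{\rm TV}(f(X),g(X))\le C(d,a)\,\Delta^{\frac1{m+1}}
\bigl(1+|\ln\Delta|\bigr)^{\frac{m}{m+1}(\lfloor d/m\rfloor-1)} .
$$
\end{corollary}

\begin{proof}
By \cite[Lemma 3.1]{Kos-FCAA}, for every $\varepsilon\in(0,1)$,
$$
d_{\rm TV}(f(X),g(X))\le6\max\{\sigma(f(X),\varepsilon),\sigma(g(X),\varepsilon)\}+\Delta/\varepsilon .
$$
By \eqref{final} and \eqref{Phi}, the first term is at most $C(d,a)\Phi(\varepsilon)$.
Since $\Delta\le2$, we may set
$$
L:=1+\ln(3/\Delta),\qquad\varepsilon:=\bigl(\tfrac13\Delta L^{1-q}\bigr)^{\frac m{m+1}}\in(0,1).
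$$
Then $1+\ln(1/\varepsilon)\le qL$, and both $\Phi(\varepsilon)$ and $\Delta/\varepsilon$ are at most
$C\Delta^{\frac1{m+1}}L^{\frac{m(q-1)}{m+1}}$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AFY} E. Abakumov, O. Friedland, Y. Yomdin,
Product-profile anti-concentration for block-structured multi-affine polynomials,
arXiv:2609.19473.

\bibitem{BGZZ} S. Basu, S. Guo, R. Zhang, P. Zorin-Kranich,
A stationary set method for estimating oscillatory integrals, arXiv:2103.08844.

\bibitem{Bob} S.G. Bobkov,
Isoperimetric and analytic inequalities for log-concave probability measures,
Ann. Probab. 27 (1999), 1903--1921.

\bibitem{BCG} S.G. Bobkov, G.P. Chistyakov, F. G\"otze,
Fisher information and the central limit theorem,
Probab. Theory Related Fields 159 (2014), 1--59.

\bibitem{BKZ} V.I. Bogachev, E.D. Kosov, G.I. Zelenov,
Fractional smoothness of distributions of polynomials and a fractional analog of the
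Hardy--Landau--Littlewood inequality, Trans. Amer. Math. Soc. 370 (2018), 4401--4432.

\bibitem{BGVV} S. Brazitikos, A. Giannopoulos, P. Valettas, B.-H. Vritsiou,
Geometry of isotropic convex bodies, Amer. Math. Soc., Providence, 2014.

\bibitem{CW} A. Carbery, J. Wright,
Distributional and $L^q$ norm inequalities for polynomials over convex bodies in $\R^n$,
Math. Res. Lett. 8 (2001), 233--248.

\bibitem{Chu} V.N. Chubarikov,
Multiple rational trigonometric sums and multiple integrals, Mat. Zametki 20 (1976), 61--68.

\bibitem{CM} R. Cluckers, D.J. Miller,
Stability under integration of sums of products of real globally subanalytic functions and their
logarithms, Duke Math. J. 156 (2011), 311--348.

\bibitem{vdD} L. van den Dries,
Tame topology and o-minimal structures, Cambridge Univ. Press, 1998.

\bibitem{DMM} L. van den Dries, A. Macintyre, D. Marker,
The elementary theory of restricted analytic fields with exponentiation,
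Ann. of Math. 140 (1994), 183--205.

\bibitem{FG} M. Fradelizi, O. Gu\'edon,
A generalized localization theorem and geometric inequalities for convex bodies,
Adv. Math. 204 (2006), 509--529.

\bibitem{GM} I. Glazer, D. Mikulincer,
Anti-concentration of polynomials: dimension-free covariance bounds and decay of Fourier
coefficients, J. Funct. Anal. 283 (2022), 109639.

\bibitem{GPU} F. G\"otze, Yu.V. Prokhorov, V.V. Ulyanov,
Bounds for characteristic functions of polynomials in asymptotically normal random variables,
Russian Math. Surveys 51 (1996), 181--204.

\bibitem{Kos} E.D. Kosov,
Fractional smoothness of images of logarithmically concave measures under polynomials,
J. Math. Anal. Appl. 462 (2018), 390--406.

\bibitem{Kos-Sb} E.D. Kosov,
Besov classes on finite and infinite dimensional spaces, Sb. Math. 210 (2019), 663--692.

\bibitem{Kos-FCAA} E.D. Kosov,
On fractional regularity of distributions of functions in Gaussian random variables,
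Fract. Calc. Appl. Anal. 22 (2019), 1249--1268.

\bibitem{Kos-FA} E.D. Kosov,
Distributions of polynomials in Gaussian random variables under structural constraints,
arXiv:2007.12742.

\bibitem{Kos-osc} E.D. Kosov,
Oscillatory integrals with polynomial phase and regularity of distributions, arXiv:2511.02679.

\bibitem{NP} I. Nourdin, G. Poly,
Convergence in total variation on Wiener chaos, Stochastic Process. Appl. 123 (2013), 651--674.

\end{thebibliography}

\end{document}
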